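\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\St}{St}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\case}[1]{\par\medskip\noindent\fbox{#1}:\ }
\numberwithin{equation}{section}

\begin{document}

\title[Torsion growth in degree prime to $3$]{Torsion growth of rational elliptic curves in number fields of degree prime to $3$}
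\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d$ not divisible by $3$, and in particular for every power of $2$, we determine the groups that occur as torsion subgroups of rational elliptic curves over number fields of degree $d$.
\end{abstract}

\maketitle

\section{Introduction}

By the Mordell--Weil theorem, an elliptic curve $E$ over a number field $F$ has only finitely many $F$-rational torsion points. They form a group $C_m\oplus C_n$, where $C_n$ denotes the cyclic group of order $n$. Two sets are attached to a positive integer $d$:
\begin{enumerate}
\item $\Phi(d)$ consists of the isomorphism classes of the groups $E(F)_{tors}$ with $[F:\Q]=d$.
\item $\Phi_\Q(d)\subseteq\Phi(d)$ consists of those for which $E$ can be taken to be defined over $\Q$.
\end{enumerate}

Starting with Mazur \cite{Maz1}, the sets $\Phi(d)$ have been determined for $d\le 6$; see \cite{Naj6} and its references. The sets $\Phi_\Q(2)$ and $\Phi_\Q(3)$ are due to Najman \cite{Naj}, $\Phi_\Q(4)$ to Chou \cite{Chou} and Gonz\'alez-Jim\'enez and Najman \cite{GN}, and $\Phi_\Q(5)$ to Gonz\'alez-Jim\'enez \cite{GJ}. The paper \cite{GN} also settles $d=7$ and all $d$ with no prime factor below $11$. After work of Daniels and Gonz\'alez-Jim\'enez \cite{DG}, Gu\v{z}vi\'c \cite{Guz} determined $\Phi_\Q(6)$ up to the group $C_3\oplus C_{18}$, which Ad\v{z}aga and Gu\v{z}vi\'c \cite{AG} then excluded. Other products of two primes are treated in \cite{Guz2}. For $d\le 23$, subsets of $\Phi_\Q(d)$ were found by computer and conjectured to be complete in \cite{GN2}. The least degree of a $2$-primary subgroup of a curve without CM was found by Gonz\'alez-Jim\'enez and Lozano-Robledo \cite{GL}.

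We obtain the classification in all degrees prime to $3$ at once. An $\ell$-group $C_{\ell^a}\oplus C_{\ell^b}$ with $0\le a\le b$ is said to have \emph{type} $(a,b)$, and we put
\[
\lambda(C_{\ell^a}\oplus C_{\ell^b})=\begin{cases}1,&b=0,\\ \ell^{2b-2},&a=0<b,\\ \ell^{2a+2b-3},&a>0.\end{cases}
\]
Throughout, $A$ is a $2$-group of type $(a,b)$, and $B_\ell$ is a nontrivial abelian $\ell$-group with at most two generators. The symbol $[x|y]$ means $x$ if $B_\ell$ is cyclic and $y$ otherwise.

\begin{theorem}\label{main}
Let $d$ be a positive integer not divisible by $3$. A group $T$ lies in $\Phi_\Q(d)$ if and only if one of the following three lists contains a pair $(T,\delta)$ with $\delta\mid d$.

\medskip\noindent{\rm (I)} The pairs in the following table.
\[
\begin{array}{r|l|l}
&T&\delta\\ \hline
1&A&\lceil\lambda(A)/32\rceil,\ \text{but $2$ for } C_4^2\\
2&A\oplus C_3&\lceil\lambda(A)/4\rceil\\
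3&A\oplus C_3^2&2\lambda(A)\\
4&C_9&1\\
5&B_5\oplus C_3&[2|4]\,\lambda(B_5)\\
6&B_5\oplus C_3^2&[16|64]\,\lambda(B_5)\\
7&B_5&[1|4]\,\lceil\lambda(B_5)/5\rceil\\
8&A\oplus B_5,\ A\ne0&[1|4]\,\lambda(A)\lambda(B_5),\ \text{halved if } a\ge3\\
9&B_7\ \text{cyclic}&\lambda(B_7)\\
10&B_{11}&[5|10]\,\lambda(B_{11})\\
11&B_{13}\ \text{cyclic}&4\lambda(B_{13})\\
12&B_{17}&[8|64]\,\lambda(B_{17})\\
13&T'\oplus C_3&8\delta',\ \text{for $(T',\delta')$ in rows $7$--$12$}
\end{array}
\]

\noindent{\rm (II)} Let $K\ne\Q(\sqrt{-3})$ be an imaginary quadratic field of class number one. Let $m\mid n$ be positive integers whose prime factors are odd, congruent to $2$ modulo $3$, and split in $K$. The pairs of the first and second kind are, respectively,
\[
(U\oplus U'\oplus C_m\oplus C_n,\ \delta\delta'\varphi(m)\varphi(n))\quad\text{and}\quad(U\oplus U'\oplus C_n,\ \delta\delta'\varphi(n)^2).
\]
Here $U:\delta$ is taken from the upper part of the following table, $U':\delta'$ from the lower part, and $A\neq0$.
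{\small\[
\begin{array}{l|l|l}
K&\text{first kind}&\text{second kind}\\ \hline
\Q(i)&A,\ b-a\le1:\ 2\lceil|A|/8\rceil&A,\ a\le1:\ \lceil4^{b-2}\rceil,\\
&A,\ b-a\in\{2,3\}:\ |A|/2&\quad\text{but $2$ for }C_2\oplus C_4\\ \hline
\Q(\sqrt{-2})&A,\ b-a\le1,\ |A|\le16:\ |A|&C_2:1,\ \ C_2^2:2,\ \ C_2\oplus C_4:4\\
&A,\ b-a\le1,\ |A|\ge32:\ |A|/2&A,\ a=1,\ b\ge3:\ 2^{2b-3}\\ \hline
\Q(\sqrt{-7})&A,\ a=0:\ |A|;\quad A,\ a>0:\ |A|/2&A,\ a\le1:\ \lambda(A)\\ \hline
\Q(\sqrt{-11})&0:2&0:1\\
&B_{11}\text{ of type $(e,e)$ or $(e-1,e)$}:&B_{11}\text{ cyclic}:\ 5\lambda(B_{11})\\
&\quad10|B_{11}|/11&\\ \hline
\text{other }K&0:2&0:1\\ \hline\hline
3\text{ split}&0:1,\ \ C_3:2,\ \ C_3^2:4&0:1,\ \ C_3:4\\
3\text{ inert}&0:1,\ \ C_3^2:8&0:1,\ \ C_3:8
\end{array}
\]}

\noindent{\rm (III)} The pairs $(A\oplus C_3,|A|)$ with $A\ne0$ and $b-a\le2$, and the pairs
\[
(C_q,\kappa),\quad(C_{3q},\kappa),\quad(C_q^2,2\kappa),\quad(C_q\oplus C_{3q},2\kappa),
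\]
where $q>1$ is a power of a prime $\ell\equiv2,5\pmod 9$ and $\kappa=(\ell^2-1)\lambda(C_q)/3$.
\end{theorem}

For example, listing the pairs with $\delta\mid16$ gives the following.

\begin{corollary}
The set $\Phi_\Q(16)$ has $47$ elements. They are the $29$ groups in $\Phi_\Q(4)$, the eight groups
\[
C_{17},\ C_{21},\ C_{30},\ C_{32},\ C_2\oplus C_{20},\ C_2\oplus C_{24},\ C_3\oplus C_{12},\ C_4\oplus C_{12},
\]
which complete $\Phi_\Q(8)$, and the ten groups
\begin{gather*}
C_{40},\ C_{48},\ C_2\oplus C_{30},\ C_2\oplus C_{32},\ C_3\oplus C_{15},\\
C_4\oplus C_{16},\ C_4\oplus C_{20},\ C_5\oplus C_{15},\ C_6\oplus C_{12},\ C_8\oplus C_8.
\end{gather*}
\end{corollary}

Theorem \ref{main} is unconditional. It does not cover multiples of $3$, so it complements the sextic classification without containing it. At the end of the paper we explain why a classification in all degrees would settle open cases of Serre's uniformity question.

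Known results on $\ell$-adic images control each prime separately. The main work is to control the $2$-adic image, at all levels, together with the $3$- and $5$-torsion. We descend through subgroups of index two, as Rouse and Zureick-Brown \cite{RZB} do, and we use inertia groups to avoid the curves of higher genus that would arise. Apart from the cited results and Cremona's tables \cite{Cre}, whose labels we use, no machine computation is needed.

\section{Notation and auxiliary results}

For $E/\Q$ and a finite subgroup $T\subset E(\overline\Q)$, put $\deg T=[\Q(T):\Q]$. We call $T$ \emph{saturated} if $E(\Q(T))_{tors}=T$. A group lies in $\Phi_\Q(d)$ if and only if it is isomorphic to a saturated $T$ with $\deg T\mid d$. One direction is clear. For the other, only finitely many torsion points have degree at most $d$, so all but finitely many extensions of $\Q(T)$ of degree $d/\deg T$ without intermediate fields add no torsion.

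An $n$-isogeny always means a cyclic isogeny of degree $n$ defined over $\Q$.

\begin{theorem}[Mazur \cite{Maz1,Maz2}, Kenku \cite{Ken}]\label{mazur}
The set $\Phi(1)$ consists of $C_n$ for $n\le10$ or $n=12$, and $C_2\oplus C_{2n}$ for $n\le4$. If $E/\Q$ has no CM and has an $n$-isogeny, then $n\le13$ or $n\in\{15,16,17,18,21,25,37\}$. For $n=11$ the $j$-invariant is $-11^2$ or $-11\cdot131^3$, and for $n=17$ it is $-17^2\cdot101^3/2$ or $-17\cdot373^3/2^{17}$.
\end{theorem}

\begin{theorem}[Najman \cite{Naj}]\label{quad}
We have $C_4^2\in\Phi_\Q(2)$, and no group in $\Phi_\Q(2)$ contains $C_{21}$. The curve $50b1$ has a point of order $15$ over $\Q(\sqrt5)$.
\end{theorem}

For $x,y\in\Q^\times$ we write $x\sim y$ if $x/y$ is a square. We write $\gen{x,y,\dots}$ for the subgroup of $\Q^\times$ generated by $x,y,\dots$ and all squares, and we put $\Sigma=\gen{-1,2,3}$.

\begin{lemma}\label{rank}
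Let $x\in\Q$.
\begin{itemize}
\item[(a)] If $1+x^3\in\Sigma$ and $x\notin\{0,2\}$, then $1+x^3\sim2$ or $-6$.
\item[(b)] If $x(x^2-x+1)\in\gen{-1,3}$, then $x=\pm1$.
\item[(c)] If $x(x+1)(9x+1)\in\gen{-1,2}$, then $x=\pm1/3$.
\item[(d)] If $(x+1)(x^2+4)\in\gen{-1,5}$, then $x\in\{0,4\}$. Also $x(x+1)(x-4)\notin\gen{-1}$.
\item[(e)] If $x(x^2+4)\in\gen{-1,2,5}$ and $x\ne\pm2$, then $x(x^2+4)\sim\pm5$.
\item[(f)] We have $x(x^2-2x+2)\notin2\gen{-1,3}$.
\end{itemize}
\end{lemma}

\begin{proof}
Each part records the rational points of some elliptic curves $cy^2=f(x)$ of rank $0$ and conductor at most $1600$; see \cite{Cre}.
\end{proof}

\begin{lemma}\label{dio}
Let $x\in\Q$.
\begin{itemize}
\item[(a)] If $x\in\gen{-1,3}$ and $x\ne\pm1$, then $x^2-x+1\notin\Sigma$.
\item[(b)] If $x\in\Sigma$ and $x\notin\{\pm1,2,1/2\}$, then $1+x^3\notin\Sigma$.
\item[(c)] If $x\in\Sigma$, then $1+4x^3+8x^6\notin\Sigma$.
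\item[(d)] The numbers $x(x+1)(x-4)$ and $x^2+4$ do not both lie in $\gen{-1,2,5}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The number $x^2-x+1$ is positive and has even $2$-adic valuation. If it lies in $\Sigma$, it lies in $\gen3$, and Lemma \ref{rank}(b) applies.

(b) Otherwise Lemma \ref{rank}(a), applied to $x$ and $1/x$, gives $x\in\gen{-3}$. As $1+x^3$ is separable modulo every prime $p\ge5$, we also get $x^2-x+1\in\Sigma$, contrary to (a).

(c) Suppose that the sextic lies in $\Sigma$. It is separable modulo every $p\ge5$, so its factor $1-2x+2x^2$ lies in $\Sigma$ too. Replacing $x$ by $1/(2x)$ if necessary, assume $v_2(x)\ge0$. Both numbers are then $2$-adic units and sums of two squares, so they are squares. The cubic of Lemma \ref{rank}(f) therefore takes values $\sim x$ at $1/x$ and $\sim-2x$ at $-1/(2x^3)$. One of these lies in $2\gen{-1,3}$, a contradiction.

(d) Otherwise $x$, $x+1$, $x-4$ and $x^2+4$ all lie in $\gen{-1,2,5}$; in particular $x\neq\pm2$. The substitution $x\mapsto(4-x)/(x+1)$ preserves this property and multiplies the class of $x^2+4$ by $5$, so assume $x^2+4\in\gen2$. By Lemma \ref{rank}(e), $v_5(x)$ is odd. Then $x^2+4$ is a $5$-adic square, hence a square, and $x\sim\pm5$. So $v_2(x)$ is even, and it is nonzero since $x^2+4\not\equiv5\pmod8$. Thus $v_2(x+1)$ is even, which contradicts Lemma \ref{rank}(d).
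\end{proof}

\subsection*{Images of Galois representations}
Let $G_E(\ell)$ be the mod $\ell$ image of $E$, and let $n_\ell$ be the index of the $\ell$-adic image in $\GL_2(\Z_\ell)$. If $E$ has an $\ell$-isogeny, let $\chi$ and $\chi'$ be the characters on its kernel and on the quotient of $E[\ell]$ by the kernel, and let $\Q(\chi)$, $\Q(\chi')$ be the fields they cut out. The field of a point of order $\ell$ contains one of these two fields. If $j(E)\ne0$, then $G_E(3)$ is a $2$-group if and only if $j(E)$ is a cube. For this fact and the parametrizations of prime level used below, see \cite{Zyw}.

\begin{theorem}[{\cite[Section 5, Tables 1 and 2]{GN}, \cite{FL}, \cite{RSZB}}]\label{primes}
Let $E/\Q$ have no CM, and suppose that a point of prime order $\ell\ge5$ has degree prime to $3$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\ell=5$ and $G_E(5)$ is an irreducible $2$-group. It is the normalizer $N_s(5)$ of a split Cartan subgroup, of order $32$, or its subgroup $\mathrm{5Ns.2.1}$, with projective image $C_2^2$. Points of order $5$ have degree $8$ or $16$.
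\item[(b)] $E$ has an $\ell$-isogeny and $\ell\in\{5,7,11,13,17\}$. For $\ell=11$, both $\chi$ and $\chi'$ have order divisible by $5$, and for some curve $\Q(\chi)$ and $\Q(\chi,\chi')$ have degrees $5$ and $10$. For $\ell=17$, the two orders are $8$ and $16$, and $\Q(\chi,\chi')$ has degree $64$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{index}
Let $E/\Q$ have no CM.
\begin{itemize}
\item[(a)] The index $n_2$ divides $64$ or $96$.
\item[(b)] If $E$ has an $\ell$-isogeny with $\ell\ge5$, then $\ell\nmid n_\ell$, unless $\ell=5$ and some curve isogenous to $E$ has a $25$-isogeny. In that case $25\nmid n_5$.
\item[(c)] If $G_E(5)$ is an irreducible $2$-group, then $5\nmid n_5$, unless $j(E)=2^{12}\cdot3^3\cdot5^7\cdot29^3/7^5$. In that case $n_5=75$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is in \cite{RZB} and part (b) is in \cite{Gr,GRSS}. For (c), the main theorem of \cite{RSZB} leaves open only an image inside the normalizer of a nonsplit Cartan subgroup modulo $25$, with $G_E(5)=\mathrm{5Ns.2.1}$ (compare \cite{Fur}). The elements $1+5X$ of such an image have $X$ scalar plus antidiagonal modulo $5$. By Schur--Zassenhaus the image then lies in the group $25.75.2.1$ of \cite{RSZB}. The only non-CM rational $j$-invariant on that modular curve is the one in (c), by \cite{BDMTV}.
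\end{proof}

The embeddings of an $\ell$-group $B\ne0$ into $(\Q_\ell/\Z_\ell)^2$ form one $\GL_2(\Z_\ell)$-orbit. Its size is $(\ell^2-1)\lambda(B)$ if $B$ is cyclic, and $(\ell^2-1)(\ell-1)\lambda(B)$ otherwise. Hence, for $E$ without CM, $B\subset E[\ell^\infty]$ and a number field $F$,
\begin{equation}\label{orbit}
\lambda(B)\ \text{ divides }\ [F(B):F]\cdot[\GL_2(\Z_\ell):\rho_{E,\ell^\infty}(\Gal(\overline F/F))].
\end{equation}

\subsection*{Square class method}
Let $E:y^2=x(x^2+a_2x+a_4)$ have no CM, and put $t=16(a_2^2-4a_4)/a_4$. This is a coordinate on $X_0(2)$, with
\[
j=(t+16)^3/t,\qquad j-1728=(t+64)(t-8)^2/t.
\]
The $2$-isogenous curve $E'$ has parameter $4096/t$. We have $\Q(E[2])=\Q(\sqrt{t(t+64)})$ and $\Q(E'[2])=\Q(\sqrt{t+64})$. Put $L=\Q(E[2^\infty])$. The group $G=\Gal(L/\Q)$ lies in the pro-$2$ group $I\subset\GL_2(\Z_2)$ of matrices with even lower left entry, and we put $\nu=[I:G]$. Such indices are ratios of Haar measures on $\GL_2(\Q_2)$, so isogenies do not change them.

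Let $\mathfrak F$ be the field of modular functions of $2$-power level with Fourier coefficients in $\Q(\mu_{2^\infty})$. It contains $\sqrt{t+64}$ and the eta quotient $t^{1/8}$. Let $H\subseteq I$ be open, with $-1\in H$ and surjective determinant. Let $\VV_H$ be the group of square classes $f$ in $\Q(X_H)$ with $\sqrt f\in\mathfrak F$. It is the group of quadratic characters of $H/\pm1$, and its constants are $\gen{-1,2}$.

Suppose that $G\subseteq H$, and let $x\in X_H(\Q)$ be the point given by $E$. The restriction of the character $f$ to $G$ cuts out $\Q(\sqrt{f(x)})$. Call a nontrivial $f\in\VV_H$ a \emph{relation} if $f(x)$ is a square. Since $H$ is pro-$2$, either $\pm G=H$, or there is a relation $f$ and $G$ lies in the subgroup with function field $\Q(X_H)(\sqrt f)$. Two facts bound $\VV_H$:
\begin{itemize}
\item[(V1)] $f$ has even order except at cusps and at unramified points above $t=-64$.
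\item[(V2)] The leading Fourier coefficient of $f$ at each cusp is a square in $\Q(\mu_{2^\infty})$.
\end{itemize}
Up to roots of unity, the leading coefficient of $t$ is $2^{12}$ at $t=0$ and $1$ at $t=\infty$. So if $\Q(X_H)=\Q(Z)$ with $t=\pm2^kZ^n$, then every $f\in\VV_H$ has the form
\begin{equation}\label{shape}
f=cZ^\epsilon g(Z),\qquad c\in\gen{-1,2},\quad\epsilon\in\{0,1\},\quad g\mid1+t/64,\quad g(0)=1.
\end{equation}

\section{Classification of $\Phi_\Q(d)$}

We call $T\subset E(\overline\Q)$ \emph{covered} if Theorem \ref{main} lists a pair $(T,\delta)$ with $\delta\mid\deg T$. We must show that every saturated $T$ of degree prime to $3$ is covered, and that every listed pair is \emph{realized} by a saturated $T$ of degree $\delta$. We begin with CM curves, where the method follows Bourdon and Clark \cite{BC}.

\begin{theorem}\label{cm}
If $E/\Q$ has CM, then every saturated $T$ of degree prime to $3$ is covered. All pairs in {\rm(II)} and {\rm(III)} are realized.
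\end{theorem}

\begin{proof}
Let $\OO\subset K$ be the CM order, $D$ its discriminant and $w=|\OO^\times|$. Let $\fp\mid p$ be the ramified prime of $K$. Every finite $\OO$-submodule of $E(\overline\Q)$ is $X=E[\fa]$ for an ideal $\fa$, and is dual to $\OO/\fa$. Put $\varphi(\fa)=|(\OO/\fa)^\times|$, and let $U_\fa\subseteq\widehat\OO^\times$ be the group of units congruent to $1$ modulo $\fa$.

By the main theorem of complex multiplication \cite[Chapter II]{Sil}, $x\in\widehat\OO_K^\times$ acts on torsion as $\varepsilon(x)x^{-1}$. Here $\varepsilon:\widehat\OO_K^\times\to\OO_K^\times$ is a character that is the identity on $\OO_K^\times$. Its conductor $\mathfrak f$ satisfies $N_E=|D_K|N\mathfrak f$. Since $K$ has class number one, the Galois image over $K$ is $\ker\varepsilon$. Thus
\begin{equation}\label{cmdeg}
[K(X):K]=\varphi(\fa)/s,\qquad s=[\OO^\times:\varepsilon(U_\fa)].
\end{equation}

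The inertia group of $K$ at $\fp$ acts on the prime-to-$p$ torsion through $\varepsilon(\OO_{K,p}^\times)$. An inertia element at $p$ that moves $K$ acts there with trace $0$ and determinant $1$, so its square is $-1$. If $K=\Q(i)$, a Frobenius element at $\fp$ acts on $E[3]$ as an element of $\F_9^\times$ of norm $-1$, and its commutator with that inertia element has order $4$. It follows that $\varepsilon(\OO_p^\times)$ contains $-1$, and equals $\OO^\times$ if $D\ne-3$. Therefore
\begin{equation}\label{cms}
s\mid\gcd(w,\varphi(\fa_p))\qquad(D\ne-3).
\end{equation}
For $D=-8$ every twist has $v_2(N_E)=8$, so $s=1$ unless $\fp^5\mid\fa$.

Now let $T$ be saturated of degree prime to $3$, with $2$-part $A$. Put $X=\OO T=E[\fa]$, so that $K(T)=K(X)$. Assume for the next two cases that $D\neq-3$. Then $3\nmid\varphi(\fa)$. So $X$ has no point of order $9$, and no prime dividing $\fa$ has norm $\equiv1\pmod3$. Moreover $A\neq0$ exactly when $D$ is even or $D=-7$. For even $D$ write $\OO=\Z[\theta]$ with $\theta^2=D/4$; then $\varphi(\fa_2)=|X_2|/2$.

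\case{$K\subseteq\Q(T)$}
Here $T=X$ and $\deg T=2[K(X):K]$. For even $D$ we have $\fa_2=2^a(2^{b-a},\theta-x)$ with $x^2\equiv D/4\pmod{2^{b-a}}$. This congruence is solvable exactly when $b-a$ is at most $1,1,2,3,\infty$ for $D=-4,-8,-12,-16,-28$, respectively. For $D=-7$ we have $E[2]\subseteq T$ and $\varphi(\fa_2)=|A|/4$. For $D=-11$ the $11$-part is $E[\fp^k]$. A split prime $\ell$ whose part has type $(c,e)$ contributes $\varphi(\ell^c)\varphi(\ell^e)$. If $K\ne\Q(\sqrt{-3})$, then \eqref{cmdeg} and the bounds on $s$ show that $T$ is covered by a pair of the first kind.

\case{$K\not\subseteq\Q(T)$}
Here $\deg T=[K(X):K]$, and $T$ is the fixed group of an antilinear involution $\sigma$ of $X$. If $E[n]\subseteq T$, then $\sqrt D\in n\OO$. Hence the odd part of $T$ is cyclic and $a\le1$, with $a=0$ for odd $D$. For $P\in T$, the annihilator $\fb$ of $P$ is stable under conjugation, and $\sigma$ acts on $\OO P\cong\OO/\fb$ as conjugation. If $P$ has order $\ell^e$ with $\ell\nmid D$, then $\fb=\ell^e\OO$. If $\ell=-D=11$, then $\fp^{2e-1}\mid\fb$.

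Let $D$ be even and let $P$ have order $2^b$. Then $\fb=2^{b-k}(2^k,\theta-x)$, with $x^2\equiv D/4$ and $2x\equiv0\pmod{2^k}$. Thus $|\OO P|=2^{2b-k}$, where $k\le2$ for $D=-16$ and $k\le1$ otherwise. The fixed group of conjugation on $\OO/\fb$ has the following types:
\begin{equation}\label{fixed}
\begin{array}{lll}
\fb=2^b\OO&D\text{ even}&(1,b),\\
\fb=2^{b-1}(2,\theta+1)&D=-4,-28&(0,b),\\
\fb=(2^b/\theta)\OO&D=-8,\ b\ge2,\text{ or }D=-16,\ b\ge3&(1,b).
\end{array}
\end{equation}
In particular $a=1$ forces $X_2=E[2^b]$ when $D=-4,-28$, and $b\ge2$ forces $a=1$ when $D=-8$. If $K\ne\Q(\sqrt{-3})$, then \eqref{cmdeg} and the bounds on $s$ show that $T$ is covered by a pair of the second kind.

\case{$K=\Q(\sqrt{-3})$}
Subgroups of $E[3]$ are covered by rows 1--3. For $D=-27$ there are no other $T$. For $D=-12$ we have $T=A$ or $A\oplus C_3$. In the first case above, $b-a\le2$ and $|A|$ divides $\deg T$, so $T$ is covered by (III) or by the entry for $\Q(\sqrt{-7})$. In the second case, $a\le1$ and $4^{b-1}$ divides $\deg T$, so rows 1 and 2 apply.

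Let $D=-3$ and $T\not\subseteq E[3]$. Every prime other than $\fp$ has norm $\equiv1\pmod3$, and $9\nmid\varphi(\fa)$. So $\fa=\mathfrak l^e$ or $\fp\mathfrak l^e$ for a prime $\mathfrak l\neq\fp$, and $3\mid s$. The cubic character $\varepsilon^2$ then has conductor $\mathfrak l$. This conductor is stable under conjugation, so $\mathfrak l=(\ell)$ is inert, and $\ell\equiv2,5\pmod9$. As $s=3$ when $\fp\nmid\fa$, the group $T$ is covered by (III).

\case{Realization}
For each listed pair, the computations above provide an order $\OO$, an ideal $\fa$ and a value of $s$ that give the listed degree. For the first kind with $D=-16$ we take $x=2$, so that $\fa\subseteq\fp^3$. For the second kind we take $\fa_2$ as follows.
\begin{itemize}
\item For $\Q(i)$: $D=-4$ and $2^b/(1+i)$ if $a=0$; $D=-4$ and $2^b$ if $a=1$, $b\le2$; $D=-16$ and $2^b/\theta$ if $a=1$, $b\ge3$.
\item For $\Q(\sqrt{-2})$: $2$ if $A=C_2^2$, and $2^b/\theta$ otherwise.
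\item For $\Q(\sqrt{-7})$: $2^b$, with $D=-7$ if $a=0$ and $D=-28$ if $a=1$.
\end{itemize}
In all cases every prime of norm $2$ contains $\fa$, so $\varphi(\fa')>\varphi(\fa)$ whenever $\fa'\subsetneq\fa$.

Start with a curve of least conductor with CM by $\OO$. The conductors for $D=-4,-16,-8,-11,-12$ are $32,32,256,121,36$. For $D=-3$ take instead $x^3+y^3=n$ with $n\in\{\ell,\ell^2\}$ and $n\equiv\pm2\pmod9$, which has conductor $9\ell^2$ \cite{Ste}. If the required $s$ is $w$, these conductors show that $\varepsilon(U_\fa)=1$.

Otherwise $\varepsilon^{w/s}$ is trivial on $U_\fa$. This is clear for $s=1$. For $D=-4$, $s=2$ it holds because $E[2]$ is rational over $K$, and for $D=-3$, $s=3$ because $\varepsilon^2$ has conductor $\ell$. In these cases we take a twist of order $w/s$ by a large prime $q_0$. Then $s$ has the required value for $\fa$ and for every $\fa'\subseteq\fa$ prime to $q_0$, while $\varphi(\fa')>w\varphi(\fa)$ for all other $\fa'\subseteq\fa$. In every case \eqref{cmdeg} gives $E(K(X))_{tors}=X$. Taking the field $K(X)$, we obtain $X\in\Phi_\Q(\delta)$ for the listed $\delta$, which is all that Theorem \ref{main} requires of a realization.

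It remains to treat the pairs of the second kind and the pairs $(C_q,\kappa)$, $(C_{3q},\kappa)$. For these, $\fa=(n/\gamma)\OO$ with $n\in\Z$ and $\gamma\in\{1,\,1+i,\,\theta,\,\sqrt D\}$. Twisting by $D_K$ (quartically if $D=-4$) does not change $E$ over $K$, and it exchanges the two real forms. So we may assume that the real form of $E$ has period lattice $\bar\gamma\OO$. The real point $\gamma\bar\gamma/n$ then generates $X$ over $\OO$. The group $T=X\cap E(\mathbb R)$ is therefore saturated of degree $[K(X):K]$, and by \eqref{fixed} it has the listed structure.
\end{proof}

From now on $E/\Q$ has no CM.

\begin{lemma}\label{three}
\begin{itemize}
\item[(a)] Let $T$ be a $3$-group of degree prime to $3$. Then $T\subseteq E[3]$, or $T\cong C_9$ and a quadratic twist of $E$ has a rational point of order $9$.
\item[(b)] If $G_E(3)=\GL_2(\F_3)$ and $F/\Q$ is Galois with no quotient $S_3$, then every point of order $3$ has degree $8$ over $F$.
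\end{itemize}
\end{lemma}

\begin{proof}
(a) The largest normal pro-$3$ subgroup $N$ of the $3$-adic image fixes $T$. The quotient by $N$ has no quotient of order $3$, so by the Weil pairing the Galois module $W=E[3^\infty]^N$ does not contain $E[9]$. If $W\not\subseteq E[3]$, then $3W[9]$ is a stable line, so the quotient by $N$ has exponent at most $2$. Then $W$ is a direct sum of rational torsion groups of quadratic twists. By Theorem \ref{mazur} these are cyclic of order at most $9$. There is only one, since no curve isogenous to $E$ has a $27$-isogeny.

(b) Every quotient of $\GL_2(\F_3)$ of order greater than $2$ maps onto $S_3$. So the image over $F$ contains $\SL_2(\F_3)$.
\end{proof}

The curves in the next lemma have been studied before; see \cite{DG2}, and the computations of Elkies in \cite{CDT}. We include a short proof.

\begin{lemma}\label{fibre}
\begin{itemize}
\item[(a)] If $G_E(5)$ is an irreducible $2$-group, then $E$ has no $2$- or $3$-isogeny.
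\item[(b)] If $E$ has a $5$-isogeny and $|G_E(3)|=8$, then $j(E)$ is $(11/2)^3$ or $-(29\cdot41/32)^3$. In particular no curve isogenous to $E$ has a $25$-isogeny.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The group $N_s(5)$ lies in the group with projective image $S_4$, so $j(E)=s^3(s^2+5s+40)$ with $s\in\Q$. Equate this with $(u+16)^3/u$ or with $(u+27)(u+3)^3/u$. We get a curve of genus one that is dominated by $X_0(50)$ or $X_0(75)$. Its two cusps are rational, and the divisor of $u$ shows that their difference has order $5$. By \cite{Cre}, it has exactly five rational points. In the first case the noncuspidal ones are $(u,s)=(-64,3),(8,3),(512,11)$, and all have CM. In the second case they are $(-27,0),(-9,2),(-81,-13)$, and $j=0$ or $v_2(j)=4$. If $v_2(j)=4$, inertia at $2$ acts on $E[5]$ through a group of order divisible by $3$.

(b) The fibre product of $X_0(5)$ and $X_s^+(3)$ has genus one and is dominated by $X_0(45)$. So it has at most eight rational points \cite{Cre}. Four are cusps, and each of the two given $j$-invariants accounts for two more. An isogeny class with a $25$-isogeny would give three $j$-invariants.
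\end{proof}

\begin{lemma}\label{iwahori}
Let $E$ have a rational point of order $2$.
\begin{itemize}
\item[(a)] Suppose that none of $t$, $t+64$, $t(t+64)$ lies in $\gen{-1}$. Then $\nu=2$ if one of them lies in $\gen{-1,2}$, and $\nu=1$ otherwise. The group $G$ has level dividing $8$, and $L\cap\Q^{ab}=\Q(\mu_{2^\infty},\sqrt t,\sqrt{t+64})$. If $a\le2$, then $\lambda(A)\mid\deg A$, and every $c\in\Q^\times$ with $\sqrt c\in\Q(A)$ lies in $\gen{-1,t,t+64}$.
\item[(b)] If $E$ has a rational point of order $6$, then $\nu\le4$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The group $I$ is topologically generated by $u=\mat1101$, $l=\mat1021$ and the matrices $d_x=\mat x001$. Conjugation by $d_{-1}$ inverts $u$ and $l$. So $I^{ab}\cong\Z_2^\times\times C_2^2$ and $\VV_I=\gen{-1,2,t,t+64}$, and the character $t$ is nontrivial on both $u$ and $l$.

By hypothesis, a relation is $\pm2$ times one of the three given classes. The product of two such classes is not of this form, so there is at most one relation. If there is none, then $G=I$. Otherwise let $H$ be its kernel, so that $I$ is generated by $H$ and $d_5$. Put $I'=[I,I]$ and $I''=I'^2[I',I]$. As $u^2,l^2\in I'$, the commutators $[d_5,u]=u^4$ and $[d_5,l]=l^{-4/5}$ lie in $I''$. Thus $d_5$ is central modulo $I''$ and $I'=[H,H]I''$. Since $I$ is pro-$2$, this gives $[H,H]=I'$. So $H^{ab}\cong\Z_2^\times\times C_2$ embeds in $I^{ab}$, and every element of $\VV_H$ comes from $\VV_I$. Hence $G=H$.

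If $a\le2$, then $d_5$ fixes $A$. So $G$ and $I$ have the same orbit on the inclusion of $A$, which gives $\lambda(A)\mid\deg A$. For the last assertion, if $G=I$ use that $d_5$ moves $\sqrt2$. If $G=H$ use that $2\in\gen{-1,t,t+64}$.

(b) We may take $a_2=1+6c-3c^2$ and $a_4=-16c^3$, so that $t\sim-c(c+1)(9c+1)$. The values $c=\pm1/3$ give CM. By Lemma \ref{rank}(c), $t\notin\gen{-1,2}$, and this holds for each rational point of order $2$. If (a) does not apply, we may pass to $E'$ if necessary and assume $t(t+64)\sim\pm1$. This relation defines a subgroup $H$ of index $2$ whose curve is geometrically $X(2)$, with three cusps and no elliptic points. For the sign $-$, two cusps are conjugate and $\VV_H=\gen{-1,2,t}$. For the sign $+$, the three nontrivial classes of $\VV_H$ modulo constants are the parameters $t$ of the three points of order $2$. In both cases there is no further relation, so $\pm G=H$.
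\end{proof}

\begin{theorem}\label{ten}
Let $E$ have a $10$-isogeny. Then $G_E(3)=\GL_2(\F_3)$, and every subgroup $A\oplus B_5$ with $A\ne0$ is covered by row $8$.
\end{theorem}

\begin{proof}
There is a coordinate $h$ on $X_0(10)$ with
\[
t=\frac{h^5(h-4)}{h+1},\qquad t+64=\frac{(h^2+4)(h^2-2h-4)^2}{h+1},
\]
and $E'$ has parameter $-4/h$. The double cover $X_1(10)\to X_0(10)$ is branched at $h^2+4=0$ and has rational cusps. So $\chi^2$ and $\chi'^2$ cut out $\sqrt{h^2+4}$ and $\sqrt{5(h^2+4)}$, in some order.

\case{$G_E(3)$}
There is no $30$-isogeny, so it suffices to show that $j(E)$ is not a cube. Suppose that it is, and write $h=m/n$ in lowest terms. Then $nm^2(m+n)^2(m-4n)$ is a cube. The only common factors are $\gcd(m,m-4n)=2^\alpha$ with $\alpha\le2$, and $\gcd(m+n,m-4n)=5^\beta$ with $\beta\le1$. Hence
\[
n=w^3,\quad m=2^\alpha x^3,\quad m+n=5^\beta z^3,\quad m-4n=2^\alpha5^\beta y^3,\qquad wxyz\ne0.
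\]
Classically, none of $1,4,5$ is a sum of two nonzero rational cubes, and $2$ is one only as $1+1$. For $\beta=0$, the equation $2^\alpha x^3+w^3=z^3$ thus leaves only $h=-2$, where $m-4n=\pm6$ is not of the required form. For $\beta=1$ we get $x^3+w^3=5z^3$, or $2x^3+w^3=5z^3$, or $x^3-w^3=5y^3$. The middle equation is impossible modulo $9$, and the other two have been excluded.

\case{$A\oplus B_5$}
There is no $50$-isogeny, so $\lambda(B_5)$ divides the degree by Theorem \ref{index}(b) and \eqref{orbit}. By Lemma \ref{rank}(d), $t\notin\gen{-1}$, and neither $t+64$ nor $t(t+64)$ lies in $\gen{-1,5}$. So Lemma \ref{iwahori}(a) applies. It shows that $\deg A$ is a multiple of $\lambda(A)$ for $a\le2$, and of $\lambda(A)/2$ for $a\ge3$. This settles cyclic $B_5$.

Otherwise the field contains $F=\Q(\chi,\zeta_5)$, and we need a further factor $4$. If $t\in\gen{-1,2,5}$, then $h^2+4\notin\gen{-1,2,5}$ by Lemma \ref{dio}(d). Then $\Gal(F/\Q)\cong C_4^2$, and the description of $L\cap\Q^{ab}$ shows that $F\cap L$ has exponent at most $2$. So $[FL:L]\ge4$.

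Let $t\notin\gen{-1,2,5}$. If $\sqrt5\notin\Q(A)$, then $\zeta_5$ supplies the factor $4$. If $\sqrt5\in\Q(A)$, then $a\ge3$ and one of $t+64$, $t(t+64)$ is $\sim\pm10$. The other is then not in $\gen{-1,2}$, so $\nu=1$. As $\zeta_5\notin L$, the degree is divisible by $2\lambda(A)$, as required.
\end{proof}

\begin{theorem}\label{cube}
Let $E$ have a rational point of order $2$, and let $j(E)$ be a cube. Then all subgroups $A\oplus C_3$ and $A\oplus C_3^2$ are covered.
\end{theorem}

\begin{proof}
Here $t=64r^3$ with $r\in\Q^\times$. Since $E$ has no CM, $r\notin\{\pm1,2,1/2,-4,-1/4\}$. Put $M=\Q(E[3])$ and $\eta=r^2-r+1$. All degrees in this proof are powers of $2$. By rows 2 and 3 and the pairs of the first kind for $\Q(\sqrt{-7})$ and $\Q(i)$, it suffices to prove two bounds. The first is $\deg(A\oplus C_3)\ge\lambda(A)/4$. The second is that $\deg(A\oplus E[3])$ is at least one of
\begin{equation}\label{goal}
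2\lambda(A),\qquad2^{a+b+2}\ \ (a\ge1),\qquad2^{a+b+1}\ \ (b-a\le1,\ a+b\ge3).
\end{equation}

The group $\Gal(M/\Q)$ lies in the semidihedral Sylow subgroup $SD_{16}$ of $\GL_2(\F_3)$. If $j=x^3$, the dihedral subgroup of order $8$ corresponds to the square root of $x^2+12x+144\sim\eta$. If $r\in\gen{-1,3}$, then $\eta\notin\Sigma$ by Lemma \ref{dio}(a). As complex conjugation is a reflection, we then have $\Gal(M/\Q)=SD_{16}$, with maximal abelian subfield $\Q(\sqrt{-3},\sqrt\eta)$.

\case{$r\notin\gen{-1}$}
We have $t\sim r$, $t+64\sim1+r^3$ and $t(t+64)\sim1+r^{-3}$. By Lemma \ref{rank}(a), Lemma \ref{iwahori}(a) applies, and $\deg A\ge\lambda(A)/2$. This gives the first bound, and \eqref{goal} for $a\ge3$. For $a\le2$ it is enough to show that $M\not\subseteq\Q(A)$.

Suppose that $M\subseteq\Q(A)$. Then $-3\in\gen{-1,t,t+64}$, so $r\sim\pm3$ by Lemma \ref{rank}(a). Lemma \ref{dio}(b) gives $G=I$, and $I$ maps onto $\Gal(M/\Q)=SD_{16}$. Both $u$ and $l$ move $\sqrt{-3}$, so their images are reflections or have order $8$. They are conjugate to their inverses, so their images are reflections. Hence $u$ and $l$ fix $\sqrt\eta$, and $\eta\in\gen{-1,2}$, a contradiction.

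\medskip
From now on $r=\pm w^2$. By Lemma \ref{dio}(b), $1+r^3$ has odd positive valuation at some prime $p\ge5$, and so does $j-1728$. Inertia at $p$ therefore contains an element $\iota$ whose square acts as $-1$ on both $E[2^\infty]$ and $E[3]$. In particular $-1\in G$, and the Tate module is free of rank one over $\Z_2[\iota]\cong\Z_2[i]$. Let $J=\Gal(L/L\cap M)$. It is normal in $G$, and it has surjective determinant because $\eta\notin\Sigma$. We claim that
\begin{equation}\label{claim}
\nu\le4\quad\text{or}\quad[I:J]\le32.
\end{equation}
To prove this, assume $\nu\ge8$.

\case{$w\notin\gen{-1,2}$}
On the curve $t=\pm64W^2$ there is a relation \eqref{shape} at $W=w^3$, and $g\ne1$. The prime $p$ shows that $g\neq1+t/64$. So $r=-w^2$ and $g=1\pm W$. After changing the sign of $w$ and replacing $E$ by $E'$ if necessary, we have $1+w^3\in\gen{-1,2}$. So $1+w^3\sim2$ by Lemma \ref{rank}(a). It follows that $v_3(w)\le0$, and that negative valuations of $w$ at odd primes are even. Hence $v_q(w)$ is odd and positive for some prime $q\ge5$.

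Now $v_q(j)=-6v_q(w)$. By Tate's uniformization, an inertia element at $q$, multiplied by $\iota^2$ if necessary, fixes $M$ and acts as $\tau=\mat1201$ in some basis $e_1,e_2$ of the Tate module. So $J$ contains $\tau$ and $\tau'=\iota\tau\iota^{-1}$. The valuation of $\operatorname{tr}(\tau\tau')-2$ is $k=2+2v_2(\det(e_1,\iota e_1))$. This is $2$ or $4$, because a primitive element of $\Z_2[i]$ has norm of valuation at most $1$. The closed group generated by $\tau$ and $\tau'$ is thus $\GL_2(\Q_2)$-conjugate to the one generated by $\mat1101$ and $\mat10{2^k}1$, which is the closure of $\Gamma_1(2^k)$. It has index at most $192$ in $\SL_2(\Z_2)$ and does not contain $-1$. So $[I:J]\le64$.

As $\nu\ge8$, this forces $M\not\subseteq L$. The nontrivial normal subgroup $\Gal(M/L\cap M)$ of $SD_{16}$ contains $-1$. Multiplying by $\iota^2$ shows that $-1\in J$, and hence $[I:J]\le32$.

\case{$w\in\gen{-1,2}$}
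Now $r=\pm v^4$ or $r=\pm4v^4$. Accordingly $E$ lies on the curve $t=\pm64V^4$ at $V=v^3$, or on the curve $t=\pm256V^4$ at $V=2v^3$. Call a factor of $1+t/64$ of even degree \emph{visible} if its value is not in $\Sigma$. Such a factor has odd valuation at a prime $\ge5$ where the coordinate and the complementary factor are units. So a function \eqref{shape} that involves a visible factor has value outside $\Sigma$. By Lemma \ref{dio}(b), $1+r^3$ is visible, and if $r<0$ then so are $1\pm w^3$.

Let $t=\pm64V^4$. The leading coefficients of $V$ are $2^{\pm3/2}$ times roots of unity, and $2^{1/4}\notin\Q^{ab}$. By (V2) at the two cusps, $\epsilon=0$ and $\deg g$ is even in \eqref{shape}. So $g$ is a product of visible factors. There is no relation, and $\nu=4$, contrary to our assumption.

Thus $t=\pm256V^4$. The irreducible factors of $1+t/64$ are $g_\pm=1\pm2V^2$ if $r<0$, and $g_\pm=1\pm2V+2V^2$ if $r>0$. Suppose that both are visible. Then the relation has the form $cV$, and it leads to a curve $X_H$ with $V=cZ^2$. The factors $g_\pm$ remain irreducible in $Z$. No constant multiple of $Z$ lies in $\VV_H$. Indeed, it would give a geometrically cyclic cover of $X_0(2)$ of degree $16$ inside $\mathfrak F$, totally ramified at the cusps, whereas $u$ is conjugate to $u^9$ in $I\cap\SL_2(\Z_2)$. So every nonconstant class in $\VV_H$ has value outside $\Sigma$.

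Suppose instead that one factor is not visible. Then $r>0$, and after changing the sign of $v$ we may assume that $g_-$ is visible and $g_+(V)\in\Sigma$. Lemma \ref{dio}(c) gives $V\notin\Sigma$. As a sum of two squares, $g_+(V)$ is $\sim1$ or $2$. Passing to $E'$ replaces $V$ by $1/(2V)$, so we may assume $g_+(V)\sim1$. The relation is then $g_+$, and it leads to a conic $X_H$ parametrized by $V=2(z-1)/(2-z^2)$. Its cusps are $z=1,\infty,\pm\sqrt2$. Its elliptic points are the zeros of $g_-$, which form one closed point with residue field $\Q(\sqrt{2+2i})$. The classes $V$ and $g_-$ lie in $\VV_H$, since $t^{1/8},\sqrt{t+64}\in\mathfrak F$. No class $c(z-1)$ does, because its value $c(\sqrt2-1)$ at a cusp has negative norm and so is not a square in $\Q^{ab}$. By (V1), $\VV_H=\gen{-1,2,V,g_-}$. Again every nonconstant class has value outside $\Sigma$.

In both situations $G=H$, so $\nu=8$, and $\sqrt{-3}\notin L$. The latter implies $[L\cap M:\Q]\le2$. This proves \eqref{claim}.

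\case{The two bounds}
If $\nu\le4$, then $\deg A\ge\lambda(A)/4$. Otherwise, as $M$ is quadratic over the field of a point of order $3$, \eqref{claim} gives $\deg(A\oplus C_3)\ge8\lambda(A)/32$. This proves the first bound.

Put $e(A)=[M(A):M]$, so that $\deg(A\oplus E[3])=16e(A)$. By \eqref{claim}, $[I:J]\le64$ in all cases, so $e(A)\ge\lambda(A)/64$. This gives \eqref{goal} when $a\ge1$ and $a+b\ge7$, and for the type $(3,3)$. For the types $(0,0)$, $(0,1)$, $(1,1)$ and $(1,2)$, the bound $e(A)\ge1$ suffices.

For the remaining types we use $e(\iota A)=e(A)$, which gives
\begin{equation}\label{square}
e(A)^2\ge e(A+\iota A)\,e(A\cap\iota A).
\end{equation}
Put $\pi=1+\iota$. The module $A+\iota A$ contains $E[\pi^{2b-1}]$, which has type $(b-1,b)$. So $e(A)^2\ge2^{4b-11}$, and hence $e(A)\ge2^{2b-5}$. This settles $a=0$ and the types $(1,4)$ and $(1,5)$.

Next, $e(E[4])\ge4$. Otherwise $J$ modulo $4$ would be $\{1,\sigma\}$ with $\det\sigma=-1$. Then $\sigma$ would commute with $\iota$, but units of $\Z[i]/4$ have norm $1$. This settles $(2,2)$ and $(2,3)$. For $(2,4)$, the inequality \eqref{square} gives $e(A)^2\ge32\cdot4$, so $e(A)\ge16$.

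Finally, for $(1,3)$ we need $e(A)\ge4$. If $E[\pi^3]\not\subseteq A$, then $A+\iota A=E[8]$ and $e(A)^2\ge8$. If $E[\pi^3]\subseteq A$, then by \eqref{square} it suffices to show that $\Q(E[\pi^3])\not\subseteq M$. This field is generated by the halves of $(0,0)$, so it is $\Q(\sqrt{a_2\pm2\sqrt{a_4}})$, and it contains the square root of $a_4(a_2^2-4a_4)\sim r$. If $r<0$, it contains $i$. If $r>0$, it has degree at most $4$, and $\iota$ acts on it with order $4$, so it is cyclic quartic. Neither is possible inside $M$.
\end{proof}

\begin{theorem}\label{covered}
Let $E/\Q$ have no CM. Then every subgroup $T$ of degree prime to $3$ is covered.
\end{theorem}

\begin{proof}
Let $A$ and $T_3$ be the $2$- and $3$-parts of $T$. If $A\ne0$, then $E$ has a rational point of order $2$. If $E[3]\subseteq T$, then $j(E)$ is a cube. We use Theorem \ref{primes} for the primes $\ell\ge5$ dividing $|T|$, and Theorem \ref{index} with \eqref{orbit} for the $\ell$-part of $\deg T$.

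\case{A prime $\ell\ge7$ divides $|T|$}
The curve has an $\ell$-isogeny. For $\ell=7,13$, the group $B_\ell$ is cyclic by the Weil pairing, and one of $\chi,\chi'$ has order prime to $3$. That order is at most $2$ for $\ell=7$. It is exactly $4$ for $\ell=13$, by Mazur's theorem. There is no isogeny of another prime degree. This follows from Theorem \ref{mazur}, except for a $21$-isogeny, which would give a twist of an isogenous curve a point of order $21$ over a quadratic field.

We claim that neither $G_E(3)$ nor $G_E(5)$ is a $2$-group. For $\ell=11,17$ we have $v_\ell(j)\in\{1,2\}$, so inertia at $\ell$ has image of order divisible by $3$. For $\ell=7,13$, after an isogeny there is $s\in\Q\setminus\{0,1\}$ with, respectively,
\begin{gather*}
j=\frac{(s^2-s+1)^3(s^6-11s^5+30s^4-15s^3-10s^2+5s+1)^3}{s^7(s-1)^7(s^3-8s^2+5s+1)},\\
j=\frac{(y^2+5y+13)(y^4+7y^3+20y^2+19y+1)^3}{y},\quad y=\frac{s^3-4s^2+s+1}{s(s-1)}.
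\end{gather*}
Write $s=m/n$ in lowest terms. At each prime $q\mid mn(m-n)$ we have $v_q(j)=-\ell\,v_q(mn(m-n))$. If $G_E(p)$ were a $2$-group for $p=3$ or $5$, Tate's uniformization would make these valuations divisible by $p$. Then $m$, $n$ and $m-n$ would be nonzero $p$-th powers, which is impossible.

Thus $G_E(3)=\GL_2(\F_3)$, and $T=B_\ell$ or $B_\ell\oplus C_3$. Rows 9--12 cover $B_\ell$. Row 13 covers $B_\ell\oplus C_3$, by Lemma \ref{three}(b).

\case{The largest prime dividing $|T|$ is $5$}
If $A\neq0$, then $E$ has a $10$-isogeny by Lemma \ref{fibre}(a). Theorem \ref{ten} and Lemma \ref{three} give row 8 or 13. Let $A=0$. If $T_3=0$ or $G_E(3)=\GL_2(\F_3)$, we get row 7 or 13. Assume that neither holds.

Suppose that $E$ has a $3$-isogeny. Then it has a $15$-isogeny by Lemma \ref{fibre}(a). No curve in its class has a $45$- or $75$-isogeny, so $T_3\cong C_3$ and $\lambda(B_5)\mid\deg T$. The degree is even, since otherwise an isogenous curve has a rational point of order $15$. With the Weil pairing this gives row 5.

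Otherwise $j(E)$ is a cube, and $M=\Q(E[3])$ has a dihedral group of order $8$ or the group $SD_{16}$. The field of a point of order $3$ is not abelian.

Suppose first that $E$ has a $5$-isogeny. Then $\chi$ and $\chi'$ both have order $4$. If not, after a twist and an isogeny $E$ has a rational point of order $5$, so it is semistable away from $5$. Then $M$ is unramified outside $3$ and $5$, with maximal abelian subfield $\Q(\sqrt{-3},\sqrt5)$. So $\Gal(M/\Q)$ equals a decomposition group at $5$. That group is abelian, because inertia is tame of order dividing $4$, and we have a contradiction.

Hence $\Q(\chi,\chi')$ has group $C_4^2$. Its quadratic subfields are real, so it meets $M$ in degree at most $2$. Therefore $[8|32]$ divides $\deg(B_5\oplus C_3)$, which gives row 13, and $[2|8]\cdot[M:\Q]$ divides $\deg(B_5\oplus E[3])$. If $[M:\Q]=8$, Lemma \ref{fibre}(b) gives row 6. If $[M:\Q]=16$, the pair of the first kind for $\Q(\sqrt{-11})$ with $U=0$ and $U'=C_3^2$ covers $T$.

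Suppose next that $G_E(5)$ is an irreducible $2$-group. If $E$ were potentially supersingular at $5$, then, $j$ being a cube, a quadratic twist would have good supersingular reduction. Its inertia image on the $5$-torsion would have order $24$, which is impossible. So a decomposition group at $5$ acts reducibly, hence diagonally, on $E[5]$. On inertia, the ratio of the two characters is an odd power of the cyclotomic character, and so has order $4$. Hence $G_E(5)=N_s(5)$, and the decomposition group lies in the Cartan subgroup. Thus $5$ splits in one of the three quadratic subfields of $\Q(E[5])$ and ramifies in the other two, so $\sqrt{-3}\notin\Q(E[5])$. Also no point of order $5$ is defined over $M$, as $[M:\Q]<32$. Rows 13 and 6 therefore cover $T$; note that the exceptional $j$-invariant in Theorem \ref{index}(c) is not a cube.

\case{$T=A\oplus T_3$}
If $T_3\cong C_9$, then $A=0$ by Lemma \ref{three}(a) and Theorem \ref{mazur}. Rows 1--4 cover $A=0$, so let $A\ne0$. Theorem \ref{index}(a) gives $\nu\mid32$. Together with the Weil pairing for $C_4^2$, this gives row 1, as in \cite{GL}.

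Let $T_3\ne0$. If $j(E)$ is a cube, use Theorem \ref{cube}. Otherwise $T_3=\gen P$ has order $3$. If $G_E(3)=\GL_2(\F_3)$, then $\deg T=8\deg A$ by Lemma \ref{three}(b). If not, $P$ generates the kernel of a $3$-isogeny. Over $F=\Q(P)$, the curve is then isomorphic to a twist with a rational point of order $6$. By Lemma \ref{iwahori}(b), the $2$-adic image over $F$ has index at most $4[F:\Q]$ in $I$. In both cases row 2 covers $T$.
\end{proof}

\begin{theorem}\label{real}
All pairs in {\rm(I)} are realized.
\end{theorem}

\begin{proof}
The groups of $\Phi(1)$ and $C_4^2$ are supplied by Theorems \ref{mazur} and \ref{quad}.

\case{Families of genus zero}
Let $\St(T)\subset\GL_2(\widehat\Z)$ be the pointwise stabilizer of $T\subset(\Q/\Z)^2$. Let $\Gamma_0(n)$ be the group of matrices that are upper triangular modulo $n$, and let $\Delta_n$ be the group of matrices congruent to $\mat100*$ modulo $n$. Consider the following groups $H$, with their indices.
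\[
\begin{array}{c|l}
\text{row}&H\ (\text{index})\\ \hline
1&\St(C_2\oplus C_8)\ (96),\quad\Gamma_0(16)\cap\St(C_8)\ (96)\\
2&\St(C_{12})\ (96)\\
3&\Delta_3\ (24),\quad\Delta_3\cap\St(C_2)\ (72)\\
7&\St(C_5)\ (24),\quad\Gamma_0(25)\cap\St(C_5)\ (120),\quad\Delta_5\ (120)\\
8,\ a\le2&\St(C_{10})\ (72)\\
9&\St(C_7)\ (48)\\
11&\{g\in\Gamma_0(13):g_{11}^4\equiv1\bmod13\}\ (42)
\end{array}
\]
Each $X_H$ has genus zero and a rational cusp, so some elliptic curve over $\Q(s)$ has Galois image $H$. By Hilbert's irreducibility theorem, some $E/\Q$ without CM has the same image as $H$ in $\prod_{\ell\le17}\GL_2(\Z_\ell)$.

Each remaining $T$ in these rows, or in the corresponding part of row 13, can be embedded so that $\St(T)\subseteq H$ for one of the groups listed. For the listed group of largest index with this property, $\deg T$ is the number of embeddings of $T$ divided by that index, which is $\delta$. The fixed group of $\St(T)$ is $T$. By Theorem \ref{primes}, no prime above $17$ occurs in degree $\delta$. So $T$ is saturated.

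\case{Individual curves}
In the other rows choose $B_\ell$ to contain the kernel of the $\ell$-isogeny. Its degree over $\Q(\chi)$ in the cyclic case, or over $\Q(\chi,\chi')$ otherwise, divides $\lambda(B_\ell)$. For rows 10 and 12, use the curves of Theorem \ref{primes}(b) for which $\chi$ has order $5$ and $8$. For row 5, use $50b1$.

For row 8 with $a\ge3$, take $h=-3/2$. Then $h^2+4$ is a square, so after a twist and a $5$-isogeny we have $\chi=1$. Also $t+64\sim-2$, so $\deg A=\lambda(A)/2$ by Lemma \ref{iwahori}(a).

For row 6, take a curve of conductor $338$ with $j=(11/2)^3$. It has $|G_E(3)|=8$ and $j-1728=-13\cdot31^2/8$, so inertia at $13$ acts with order $4$ on $E[3]$ and $E[5]$. The biquadratic subfield of $\Q(E[3])$ is ramified at $13$ and unramified outside $3$ and $13$, so it contains $\sqrt{13}$. Likewise $\chi^2$ and $\chi'^2$ cut out $\sqrt{13}$ and $\sqrt{65}$. After a $5$-isogeny if necessary, $\Q(E[3],\chi)$ has degree $16$.

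The same curves serve for the rest of row 13. In each case $\deg T$ divides $\delta$. The group $T^+=E(\Q(T))_{tors}$ has the same degree as $T$. For these curves, the proof of Theorem \ref{covered} shows that $T^+$ is covered by the same row as $T$, or by its counterpart in row 13. The listed degrees increase strictly with the group, so $T^+=T$ and $\deg T=\delta$.
\end{proof}

Theorems \ref{cm}, \ref{covered} and \ref{real} together prove Theorem \ref{main}.

\medskip
We finish with an obstacle to removing the hypothesis on $d$ altogether. Let $\ell>37$ be a prime that splits in all nine imaginary quadratic fields of class number one, and put $d=2(\ell^2-1)$. For a CM curve over $\Q$, the degree of $\Q(E[\ell])$ is $2(\ell-1)^2$ or a third of this, and does not divide $d$. For a curve without CM, $G_E(\ell)$ is either $\GL_2(\F_\ell)$ or the normalizer of a nonsplit Cartan subgroup, which has order $d$ \cite{FL}. So some group in $\Phi_\Q(d)$ contains $C_\ell^2$ if and only if some $E/\Q$ without CM has a nonsurjective representation modulo $\ell$. Deciding this is an open case of Serre's uniformity question.

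\begin{thebibliography}{99}
\bibitem{AG} N. Ad\v{z}aga and T. Gu\v{z}vi\'c, \emph{Completing the classification of torsion over sextic fields for elliptic curves defined over $\Q$}, arXiv:2602.14718.
\bibitem{BDMTV} J. S. Balakrishnan, N. Dogra, J. S. M\"uller, J. Tuitman and J. Vonk, \emph{Quadratic Chabauty for modular curves: algorithms and examples}, Compos. Math. \textbf{159} (2023).
\bibitem{BC} A. Bourdon and P. L. Clark, \emph{Torsion points and Galois representations on CM elliptic curves}, Pacific J. Math. \textbf{305} (2020).
\bibitem{Chou} M. Chou, \emph{Torsion of rational elliptic curves over quartic Galois number fields}, J. Number Theory \textbf{160} (2016).
\bibitem{CDT} B. Conrad, F. Diamond and R. Taylor, \emph{Modularity of certain potentially Barsotti--Tate Galois representations}, J. Amer. Math. Soc. \textbf{12} (1999).
\bibitem{Cre} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge, 1997; extended tables at \url{https://www.lmfdb.org}.
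\bibitem{DG} H. B. Daniels and E. Gonz\'alez-Jim\'enez, \emph{On the torsion of rational elliptic curves over sextic fields}, Math. Comp. \textbf{89} (2020).
\bibitem{DG2} H. B. Daniels and E. Gonz\'alez-Jim\'enez, \emph{Serre's constant of elliptic curves over the rationals}, Exp. Math. \textbf{31} (2022).
\bibitem{Fur} L. Furio, \emph{Effective bounds for adelic Galois representations attached to elliptic curves over the rationals}, arXiv:2412.10340.
\bibitem{FL} L. Furio and D. Lombardo, \emph{Serre's uniformity question and proper subgroups of $C_{ns}^+(p)$}, arXiv:2305.17780.
\bibitem{GJ} E. Gonz\'alez-Jim\'enez, \emph{Complete classification of the torsion structures of rational elliptic curves over quintic number fields}, J. Algebra \textbf{478} (2017).
\bibitem{GL} E. Gonz\'alez-Jim\'enez and \'A. Lozano-Robledo, \emph{On the minimal degree of definition of $p$-primary torsion subgroups of elliptic curves}, Math. Res. Lett. \textbf{24} (2017).
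\bibitem{GN} E. Gonz\'alez-Jim\'enez and F. Najman, \emph{Growth of torsion groups of elliptic curves upon base change}, Math. Comp. \textbf{89} (2020).
\bibitem{GN2} E. Gonz\'alez-Jim\'enez and F. Najman, \emph{An algorithm for determining torsion growth of elliptic curves}, arXiv:1904.07071.
\bibitem{Gr} R. Greenberg, \emph{The image of Galois representations attached to elliptic curves with an isogeny}, Amer. J. Math. \textbf{134} (2012).
\bibitem{GRSS} R. Greenberg, K. Rubin, A. Silverberg and M. Stoll, \emph{On elliptic curves with an isogeny of degree $7$}, Amer. J. Math. \textbf{136} (2014).
\bibitem{Guz} T. Gu\v{z}vi\'c, \emph{Torsion growth of rational elliptic curves in sextic number fields}, J. Number Theory \textbf{220} (2021).
\bibitem{Guz2} T. Gu\v{z}vi\'c, \emph{Torsion growth over number fields of degree $pq$}, preprint.
\bibitem{Ken} M. A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory \textbf{15} (1982).
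\bibitem{Maz1} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977).
\bibitem{Maz2} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978).
\bibitem{Naj} F. Najman, \emph{Torsion of rational elliptic curves over cubic fields and sporadic points on $X_1(n)$}, Math. Res. Lett. \textbf{23} (2016).
\bibitem{Naj6} F. Najman, \emph{Classification of torsion of elliptic curves over sextic fields}, arXiv:2611.03933.
\bibitem{RSZB} J. Rouse, A. V. Sutherland and D. Zureick-Brown, \emph{$\ell$-adic images of Galois for elliptic curves over $\Q$}, Forum Math. Sigma \textbf{10} (2022).
\bibitem{RZB} J. Rouse and D. Zureick-Brown, \emph{Elliptic curves over $\Q$ and $2$-adic images of Galois}, Res. Number Theory \textbf{1} (2015).
\bibitem{Sil} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.
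\bibitem{Ste} N. M. Stephens, \emph{The diophantine equation $X^3+Y^3=DZ^3$ and the conjectures of Birch and Swinnerton-Dyer}, J. Reine Angew. Math. \textbf{231} (1968).
\bibitem{Zyw} D. Zywina, \emph{On the possible images of the mod $\ell$ representations associated to elliptic curves over $\Q$}, arXiv:1508.07660.
\end{thebibliography}

\end{document}
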